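# Affine quadrics at every chromatic height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann and Vishik proved that the Voevodsky motive of the affine quadric $\{q=1\}$ determines the quadratic form $q$. We determine exactly what its reduced motive remembers in every theory obtained from algebraic cobordism by change of coefficients. If the theory has height $h$ at the prime $2$, the answer, up to Tate twist, is the class of $q$ in $W(k)/I^{h+2}$. The class of the motive in the Grothendieck group suffices, even when Tate twists are ignored. The case $h=\infty$ strengthens the Bachmann–Vishik theorem. For Morava K-theory we extend the Lavrenov–Sechin embedding of $I^{n+1}/I^{n+2}$ into invertible motives to all of $W(k)/I^{n+2}$.

## 1. Results

Except in Theorem D, $k$ is a field of characteristic $\neq2$, with exponential characteristic $c$. Quadratic forms are nondegenerate. Write $X_q$ for the projective quadric of $q$, which is empty if $\dim q\le1$. Put
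$$q'=q\perp\langle-1\rangle,\qquad A_q=\{q=1\}=X_{q'}\setminus X_q .$$
Let $I\subset W(k)$ be the fundamental ideal, and set $I^\infty=0$. The twist $(i)$ means Voevodsky's $(i)[2i]$.

### Previously known results

* Bachmann and Vishik [BV] proved that $M(A_q)\cong M(A_p)$ in $\mathrm{DM}(k;\mathbb Z/2)$ if and only if $q\cong p$. They use Izhboldin's theorem [I] that motivically equivalent forms of odd dimension are similar.
* Bachmann [B] proved that the reduced motive of $A_q$ is invertible. Vishik [V] found all relations among these objects in $\mathrm{DM}(k;\mathbb Z/2)$.
* For Morava K-theory $K(n)$ in characteristic $0$, there are results on projective quadrics. For $\dim q$ even, the $K(n)$-motive of $X_q$ is split if and only if $q\in I^{n+2}$ (Sechin–Semenov [SS]). In general it depends only on $\dim q$ and on $q$ modulo $I^{n+2}$ (see [GLPS]).
* Lavrenov and Sechin [LS] proved in characteristic $0$ that there is a unique injective homomorphism $\alpha\mapsto L_\alpha$, natural in the field, from $I^{n+1}/I^{n+2}$ to the Picard group of pure $K(n)$-motives. They note that the Bachmann–Vishik embedding is not an analogue of theirs, since it is not additive and does not factor through these quotients.

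### New results

Let $\mathbb L$ be the Lazard ring with $c$ inverted, graded in degrees $\le0$. Let $v_i$ be the coefficient of $x^{2^i}$ in the universal $2$-series $[2](x)$. Thus $v_0=2$, and $v_i$ has degree $1-2^i$. Put $\mathfrak p_n=(v_i:i<n)$ for $0\le n\le\infty$.

Let $R$ be any nonzero commutative graded $\mathbb L$-algebra. Its *height* is
$$h=\sup\{n\in\mathbb N:\mathfrak p_nR\ne R\}\in\{0,1,\dots,\infty\}.$$
Put $\Omega^*(X)=\mathrm{MGL}^{2*,*}(X)[1/c]$ and $R^*(X)=\Omega^*(X)\otimes_{\mathbb L}R$. For example:

| Theory | $R$ | $h$ |
|---|---|---|
| rational Chow groups | $\mathbb Q$ | $0$ |
| $K_0$ | $\mathbb Z[1/c][\beta^{\pm1}]$ | $1$ |
| Morava K-theory $K(n)$ | $\mathbb F_2[v_n^{\pm1}]$ | $n$ |
| periodic cobordism | $\mathbb L[v_n^{-1}]$ | $n$ |
| Chow groups, cobordism | $\mathbb F_2,\ \mathbb Z[1/c],\ \mathbb L$ | $\infty$ |

Let $\mathrm{Mot}_R(k)$ be the idempotent complete category of pure motives for $R^*$. Let $\mathbf T=[\mathbb 1(1)]\in K_0(\mathrm{Mot}_R(k))$.

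The $R$-motive $M_R(A_q)$ is the Gysin complex $[M_R(X_{q'})\to M_R(X_q)(1)]$ in $K^b(\mathrm{Mot}_R(k))$, with its first term in degree $0$. The reduced motive, shifted by one, is
$$S_R(q)=\operatorname{Cone}\big(M_R(A_q)\to\mathbb 1\big)=\big[M_R(X_{q'})\to M_R(X_q)(1)\oplus\mathbb 1\big].$$

Say that an $E_\infty$-algebra $\mathbb E$ over $\mathrm{MGL}[1/c]$ *represents* $R$ if $R=\mathbb E^{2*,*}(k)$ and, for all smooth projective $X$, the map $R^*(X)\to\mathbb E^{2*,*}(X)$ is bijective and $\mathbb E^{2*+1,*}(X)=0$. Examples are $H\mathbb Z/2$, $\mathrm{MGL}[1/c]$ and $\mathrm{MGL}[1/c,v_n^{-1}]$. Write $S_{\mathbb E}(q)$ for the cofibre of $\mathbb E\wedge A_{q+}\to\mathbb E$.

**Theorem A.** *Let $R$ have height $h$, and let $p,q$ be quadratic forms over $k$ of any dimensions. The following are equivalent.*

1. *$q-p\in I^{h+2}$.*
2. *$S_R(q)\cong S_R(p)(j)$ for some $j\in\mathbb Z$.*
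3. *$M_R(A_q)$ and $M_R(A_p)$ have the same class in $K_0(\mathrm{Mot}_R(k))/(\mathbf T-1)$.*

*If $\mathbb E$ represents $R$, these are also equivalent to:*

4. *$S_{\mathbb E}(q)\simeq S_{\mathbb E}(p)(j)$ as $\mathbb E$-modules, for some $j\in\mathbb Z$.*

*In (2) and (4) one can take $j=(\dim q-\dim p)/2$.*

The Bachmann–Vishik theorem follows from (3)⇒(1) for $R=\mathbb F_2$; see §8. Even there our hypothesis is weaker, because (3) forgets both the Gysin map and the grading.

An isomorphism of unreduced motives implies (3), hence (1). At finite height we claim the converse only for reduced motives.

**Theorem B.** *For every $R$, the rule $\sigma(q)=S_R(q)(-\lfloor\dim q/2\rfloor)$ defines an injection of sets*
$$\sigma:W(k)/I^{h+2}\hookrightarrow\operatorname{Pic}K^b(\mathrm{Mot}_R(k)).$$
*For $R=K(n)$ with $n\ge1$, the following hold.*

*(a) If $\alpha\in I^{n+1}$, then $\sigma(\alpha)$ is a pure motive, and $\sigma(q+\alpha)\cong\sigma(q)\otimes\sigma(\alpha)$ for all $q$. In characteristic $0$, $\sigma(\alpha)\cong L_\alpha$.*

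*(b) The order of $\sigma(q)\otimes\sigma(p)^{-1}$ is $1$ if $q-p\in I^{n+2}$, is $2$ if $q-p\in I^{n+1}\setminus I^{n+2}$, and is infinite otherwise.*

Our proof does not use Izhboldin's theorem. It extends that theorem to all heights.

**Theorem C.** *Let $p,q$ have the same odd dimension. If $M_R(X_q)$ and $M_R(X_p)$ have the same class in $K_0(\mathrm{Mot}_R(k))/(\mathbf T-1)$, then $q-\lambda p\in I^{h+2}$ for $\lambda=\det q\cdot\det p$.*

For Chow motives we can also treat characteristic $2$.

**Theorem D.** *Let $\operatorname{char}k=2$, and let $p,q$ be nondegenerate forms of even dimension. Suppose that $M(A_q)$ and $M(A_p)$ have the same class in $K_0(\mathrm{Chow}(k;\mathbb F_2))/(\mathbf T-1)$. Then $p$ and $q$ are Witt equivalent. If the classes agree in $K_0$ itself, then $p\cong q$.*

## 2. Results used

Until the proof of Theorem D, $\mathrm{CH}$ denotes Chow groups with $c$ inverted. We write $\deg$ for push-forward to the point.

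### Cobordism

**(C1)** By the Hopkins–Morel–Hoyois theorem [H, Theorem 7.12 and §8], $\Omega^*(\operatorname{Spec}F)=\mathbb L$ for every field $F/k$. Moreover, for smooth $X$:

* $\Omega^*(X)/\mathbb L^{<0}\Omega^*(X)=\mathrm{CH}^*(X)$;
* $\Omega^i(X)=0$ for $i>\dim X$;
* $\mathrm{MGL}^{2i+j,i}(X)[1/c]=0$ for $j>0$.

By descending induction on the degree, homogeneous lifts of generators of $\mathrm{CH}^*(X)$ generate the $\mathbb L$-module $\Omega^*(X)$. For connected $X$, this module is therefore generated by $1$ and $\Omega^{>0}(X)$.

Likewise, the functor $\mathrm{Mot}_{\mathbb L}\to\mathrm{Mot}_{\mathbb Z[1/c]}$ is full, with nilpotent kernel on each endomorphism ring. Hence idempotents and isomorphisms lift, as in [VY], and decompositions of Chow motives give decompositions of $R$-motives. If $2R=0$, this also applies to decompositions modulo $2$.

**(C2)** The Hurewicz ring homomorphism $\theta:\Omega^*(X)\to\mathrm{CH}^*(X)[b_1,b_2,\dots]$ satisfies the Riemann–Roch formula
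$$\theta(\deg x)=\deg(\tau_X\,\theta(x))$$
for smooth projective $X$, where $\tau_X$ is a Todd class [P]. On $\mathbb L$ it is injective, and its reduction modulo $2$ has kernel $\mathfrak p_\infty$ (Landweber, Quillen). Thus $\deg\Omega^*(X)\subset\mathfrak p_\infty$ if all closed points of $X$ have even degree.

**(C3)** Modulo $\mathfrak p_n$, the series $[2](x)$ begins with $v_nx^{2^n}$. A smooth quadric $X\subset\mathbb P^{2^n}$ has class $[2](x)$, where $x=c_1(\mathcal O(1))$. So $\deg1_X\equiv v_n\pmod{\mathfrak p_n}$.

**(C4)** Write $M(X)=\mathrm{MGL}[1/c]\wedge X_+$. Let $\mathcal C$ be the thick subcategory of $\mathrm{MGL}[1/c]$-modules generated by the $M(X)(i)$ with $X$ smooth projective. By (C1) and [Bo], it has a bounded weight structure whose heart has homotopy category $\mathrm{Mot}_{\mathbb L}(k)$. The weight complex functor is exact and symmetric monoidal [A, Corollary 4.5]. Changing coefficients gives a tensor functor
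$$w_R:\mathcal C\to K^b(\mathrm{Mot}_R(k)).$$
Let $S(q)$ be the cofibre of $M(A_q)\to\mathbb 1$. The Gysin triangle gives a triangle
$$M(X_{q'})\to M(X_q)(1)\oplus\mathbb 1\to S(q).\tag{2.1}$$
Hence $S(q)\in\mathcal C$ and $w_RS(q)=S_R(q)$.

### Quadratic forms

**(Q1)** One has $\bigcap_mI^m=0$ (Arason–Pfister). If $\varphi\in I^m\setminus I^{m+1}$ with $m\ge1$, then over some extension of $k$ the anisotropic part of $\varphi$ is similar to an $m$-fold Pfister form. This is Knebusch's generic splitting together with the degree theorem [OVV, §4.3], [EKM, §§25, 40].

**(Q2)** An isotropic Pfister form is hyperbolic. Suppose that $\varphi,\psi$ are anisotropic over $F$, that $\dim\psi\ge2$, and that $\varphi_{F(\psi)}$ is hyperbolic. Then $ab\psi$ is a subform of $\varphi$ for all nonzero values $a$ of $\varphi$ and $b$ of $\psi$ [EKM, Theorem 22.5].

**(Q3)** Closed points of an anisotropic quadric have even degree (Springer; [EKM, Corollary 71.3]).

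**(Q4)** Rost proved the following decompositions of Chow motives [R], [KM, §7]. By (C1) they hold for $R$-motives.

If $\psi$ has Witt index $i$, then $M(X_\psi)$ is the sum of $M(X_{\psi_{\rm an}})(i)$ and $2i$ Tate motives.

An anisotropic $(n+1)$-fold Pfister form $\pi$ has a Rost motive $\mathcal R_\pi$, which becomes $\mathbb 1\oplus\mathbb 1(2^n-1)$ over an algebraic closure. If $\pi=\psi\perp\eta$ and $s=\dim\psi-2^n>0$, then
$$M(X_\psi)\cong\bigoplus_{i=0}^{s-1}\mathcal R_\pi(i)\ \oplus\ M(X_\eta)(s).$$

## 3. A field that separates two forms

The construction below uses Merkurjev's method of building infinite towers of function fields of quadrics.

**Lemma 3.1.** *Let $q-p\in I^m\setminus I^{m+1}$, with $m\ge0$. There are a field $E/k$ and an anisotropic $m$-fold Pfister form $\pi$ over $E$ with the following properties, where $q_0=(q_E)_{\rm an}$ and $p_0=(p_E)_{\rm an}$.*

1. *Every anisotropic form over $E$ is a subform of $\pi$.*
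2. *$q_0\perp-p_0\cong\pi$.*
3. *Exactly one of $q_0,p_0$ represents $1$.*

*Proof.* For $m=0$, take $E=\bar k$ and $\pi=\langle1\rangle$. Let $m\ge1$. By (Q1), there is a field $F_0/k$ over which $q-p$ is Witt equivalent to $\lambda\pi$, with $\pi$ an anisotropic $m$-fold Pfister form.

Given $F_i$ with $\pi_{F_i}$ anisotropic, well-order the forms of dimension $\ge2$ over $F_i$. Construct $F_{i+1}$ by transfinite induction, starting from $F_i$. At the step indexed by $\psi$, replace the current field $K$ by $K(\psi)$ if both $\psi_K$ and $\pi_{K(\psi)}$ are anisotropic. Otherwise keep $K$. Take unions at limit steps. Then $\pi$ stays anisotropic over $E=\bigcup_iF_i$.

Let $\psi$ be anisotropic over $E$, with $\dim\psi\ge2$. It is defined over some $F_i$. At its step, $K(\psi)$ was not adjoined, since $\psi$ is still anisotropic over $E$. Hence $\pi_{K(\psi)}$ is isotropic, and $\pi_{E(\psi)}$ is hyperbolic. By (Q2), $\dim\psi\le2^m$.

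It follows that $\pi\perp\langle-b\rangle$ is isotropic for every $b\in E^\times$. So $\pi$ represents every $b$, which gives (1) in dimension one. In higher dimensions we may now take $a=b$ in (Q2), and (1) follows. In particular $\lambda\pi\cong\pi$ over $E$.

Choose any embedding of $q_0$ in $\pi$. Its orthogonal complement is anisotropic and has Witt class $\pi-q_E=-p_E$. So the complement is $-p_0$, which proves (2).

If both $q_0$ and $p_0$ represented $1$, then $\pi$ would be isotropic. If $q_0$ does not represent $1$, then $q_0\perp\langle-1\rangle$ is anisotropic and embeds in $\pi$. The complement $-p_0$ of this copy of $q_0$ then represents $-1$. This proves (3). ∎

Let $a,a',b,b'$ be the dimensions of the anisotropic parts of $q_E,q'_E,p_E,p'_E$. Then $a'=a-1$ if $q_0$ represents $1$, and $a'=a+1$ otherwise. The same holds for $p$. The lemma therefore gives
$$a+b=a'+b'=2^m,\qquad |a'-a|=1.\tag{3.1}$$

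## 4. The Grothendieck class determines the form modulo $I^{h+2}$

Fix a ring homomorphism from $R$ to a field $\kappa$, ignoring gradings. For a field $F/k$ and $N\in\mathrm{Mot}_R(F)$, consider the composition pairing
$$\bigoplus_i\operatorname{Hom}(\mathbb 1(i),N)\times\bigoplus_j\operatorname{Hom}(N,\mathbb 1(j))\longrightarrow R\longrightarrow\kappa .$$
Let $\rho(N)$ be its rank, that is, the supremum of the ranks of its finite Gram matrices. For $N=M_R(X)$ the pairing is $(x,y)\mapsto\deg(xy)$, and we write $\rho(X)$.

This is a numerical variant of Bachmann's fixed point functors [B] and of the Tate trace [DQ]. Compare also the numerical Morava motives of [DV] and [LS].

**Lemma 4.1.** *The rank $\rho$ is finite. The rule $N\mapsto\rho(N_F)$ defines an additive map*
$$\rho_F:K_0(\mathrm{Mot}_R(k))/(\mathbf T-1)\to\mathbb Z .$$

*Proof.* The rank is additive on direct sums and invariant under twists. It remains to bound $\rho(X)$, and it suffices to use classes from $\Omega^*(X)$.

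Let $d<\infty$ be the dimension of $\mathrm{CH}^*(X)_{\mathbb Q}$ modulo numerical equivalence. By (C2), $\theta$ sends a Gram matrix $(\deg(x_iy_j))$ to $(\deg(\tau_X\theta(x_i)\theta(y_j)))$. This matrix has rank at most $d$ over $\mathbb Q(b_1,b_2,\dots)$. Since $\theta$ is injective on $\mathbb L$, all minors of size $d+1$ vanish in $\mathbb L$, hence in $\kappa$. ∎

**Lemma 4.2.** *Suppose that $\mathfrak p_n$ maps to zero in $\kappa$.*

*(a) If $\psi$ is anisotropic and $\dim\psi\le2^n$, then $\rho(X_\psi)=0$.*

*(b) Suppose also that $v_n\ne0$ in $\kappa$. Let $\pi$ be an anisotropic $(n+1)$-fold Pfister form. Then $\rho(\mathcal R_\pi)=1$, and $\rho(X_\psi)=\max(0,\dim\psi-2^n)$ for every subform $\psi$ of $\pi$.*

*Proof.* Let $X$ be a nonempty anisotropic quadric of dimension $d\le2^n-1$. For $x\in\Omega^i(X)$, (C2) and (Q3) give $\deg x\in\mathfrak p_\infty\cap\mathbb L^{i-d}$. If $d-i<2^n-1$, this group lies in $\mathfrak p_n$ for degree reasons.

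Compute the pairing on the generators $1$ and $\Omega^{>0}(X)$. The only entry that can be nonzero in $\kappa$ is $\deg(1\cdot1)$, and only when $d=2^n-1$. In that case it equals $v_n$ by (C3).

This proves (a). In the setting of (b), it also gives $\rho(X_\psi)=1$ when $\dim\psi=2^n+1$. Apply (Q4) to such a subform. Its complement has dimension $2^n-1$, so (a) gives $\rho(\mathcal R_\pi)=1$. The formula for all subforms now follows from (Q4) and (a). ∎

### Proof of (3)⇒(1) in Theorem A

Suppose that $q-p\notin I^{h+2}$. Then $q-p\in I^m\setminus I^{m+1}$ for some finite $m\le h+1$. Take $E$ and $\pi$ from Lemma 3.1.

If $m\ge1$, then $\mathfrak p_{m-1}R\neq R$, and we take for $\kappa$ a residue field of $R/\mathfrak p_{m-1}R$. If $m=0$, take any residue field of $R$. Put
$$\mu=\begin{cases}2^{m-1}&\text{if }m\ge1\text{ and }v_{m-1}\ne0\text{ in }\kappa,\\ 2^m&\text{otherwise.}\end{cases}$$

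Every anisotropic form $\psi$ over $E$ is a subform of $\pi$. Hence $\rho(X_\psi)=\max(0,\dim\psi-\mu)$. This follows from Lemma 4.2(b) with $n=m-1$ in the first case, and from Lemma 4.2(a) with $n=m$ in the second. By (Q4), an arbitrary form $\psi$ over $E$ satisfies
$$\rho(X_\psi)=\dim\psi-\min(\dim\psi_{\rm an},\mu).\tag{4.1}$$

We have $[S_R(q)]=1-[M_R(A_q)]=1+\mathbf T[M_R(X_q)]-[M_R(X_{q'})]$. Therefore
$$\rho_E[S_R(q)]=\min(a',\mu)-\min(a,\mu),\qquad \rho_E[S_R(p)]=\min(b',\mu)-\min(b,\mu).\tag{4.2}$$
Now use (3.1).

* If $\mu=2^m$, the two numbers in (4.2) are $1$ and $-1$, in some order.
* If $\mu=2^{m-1}$, the consecutive integers $a,a'$ lie weakly on one side of $\mu$, and $b,b'$ lie weakly on the other. So one number in (4.2) is $\pm1$ and the other is $0$.

In both cases the numbers differ, so (3) fails by Lemma 4.1. ∎

### Proof of Theorem C

Replace $p$ by $\lambda p$. This does not change $X_p$, and now $q-p\in I^2$. If $q-p\notin I^{h+2}$, the construction above applies with $m\ge2$.

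The integers $a,b$ are odd and have sum $2^m$. So one is smaller than $2^{m-1}$ and the other is larger. Since $\mu\ge2^{m-1}$, formula (4.1) gives $\rho_E[M_R(X_q)]\ne\rho_E[M_R(X_p)]$, a contradiction. ∎

## 5. Splitting the varieties of a Pfister form

Call a pure motive *trivial* if it is a direct summand of a finite sum of Tate motives.

For a smooth connected variety $Z$, let $\varepsilon:R^*(Z)\to R^*(\operatorname{Spec}k(Z))=R$ be restriction to the generic point. By (C1), its kernel $\mathfrak a$ is spanned over $R$ by $\Omega^{>0}(Z)$. Hence $\mathfrak a$ is nilpotent.

The motive of a smooth projective cellular variety is a sum of Tate motives. Its Chow groups and its $R$-cohomology are free, and they do not change under field extension.

**Lemma 5.1.** *Let $Z$ be smooth, projective and geometrically connected. Suppose that $Z_F$ is cellular whenever $Z(F)\neq\emptyset$, and that $R^*(Z)\to R^*(Z_F)$ is surjective for one such field $F$. Then $M_R(Z)$ is trivial.*

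*Proof.* Passing to a common extension shows that surjectivity also holds for $F=k(Z)$.

Choose homogeneous $y_1,\dots,y_s\in\Omega^*(Z\times Z)$ whose Chow classes restrict to a basis on the generic fibre of the first projection. They then restrict to a basis of the Chow groups of every fibre. Indeed, all fibres are cellular, so this can be checked over a common algebraically closed extension. There the Künneth formula shows that restriction to $\{z\}\times Z$ does not depend on the rational point $z$.

By localization and noetherian induction on the first factor, the $y_i$ generate $\mathrm{CH}^*(Z\times Z)$ over $\mathrm{CH}^*(Z)$. By (C1), they generate $R^*(Z\times Z)$ over $R^*(Z)$. The restriction map
$$R^*(Z\times Z)/\mathfrak aR^*(Z\times Z)\longrightarrow R^*(Z_{k(Z)})$$
sends these $s$ generators to an $R$-basis, so it is bijective.

By hypothesis, the classes $1\times y$ with $y\in R^*(Z)$ therefore generate $R^*(Z\times Z)$ modulo $\mathfrak a$. Since $\mathfrak a$ is nilpotent, they generate it over $R^*(Z)$. So the diagonal is a finite sum of external products. This says that the identity of $M_R(Z)$ factors through a sum of Tate motives. ∎

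For Morava K-theory in characteristic $0$, the splitting of the quadric below is known [VY], [SS]. We give a direct proof for all $R$.

**Proposition 5.2.** *Let $h<\infty$, and let $\pi$ be an $(h+2)$-fold Pfister form. Let $Y$ be a component of the variety of maximal totally isotropic subspaces of $\pi$. Then $M_R(X_\pi)$ and $M_R(Y)$ are trivial.*

*Proof.* We may assume that $\pi$ is anisotropic. Put $X=X_\pi\subset\mathbb P^{2r-1}$, where $r=2^{h+1}$. Since $\pi\in I^2$, the variety $Y$ is geometrically connected. If $X$ or $Y$ has an $F$-point, then $\pi_F$ is hyperbolic, and both varieties are cellular over $F$.

Let $x$ be the hyperplane class on $X$. Let $l_i$ be the class of an $i$-dimensional linear subspace of $X_{\bar k}$. Then
$$1,x,\dots,x^{r-1},\ l_0,\dots,l_{r-1}$$
is an $\mathbb L$-basis of $\Omega^*(X_{\bar k})$. For degree reasons, $x^r=\sum_{i\le r-2}\lambda_il_i$ with $\lambda_i\in\mathbb L$. Pushing forward to $\mathbb P^{2r-1}$ gives
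$$x^r\,[2](x)=\sum_{i\le r-2}\lambda_ix^{2r-1-i}.$$
So the $\lambda_i$ are the coefficients of $x,\dots,x^{r-1}$ in $[2](x)$. They include $v_0,\dots,v_h$, which generate the unit ideal of $R$.

Consequently, for every residue field $\kappa$ of $R$, the $r+1$ classes $1,x,\dots,x^r$ are linearly independent in the $2r$-dimensional space $R^*(X_{\bar k})\otimes_R\kappa$. These classes are defined over $k$.

By (Q4), $M_R(X)$ is a sum of $r$ twists of $\mathcal R_\pi$. Ignoring gradings, the cokernel of $R^*(X)\to R^*(X_{\bar k})$ is thus $C^{\oplus r}$ for a finitely generated $R$-module $C$. We have shown that
$$r\dim_\kappa(C\otimes_R\kappa)\le r-1$$
for every $\kappa$. Hence $C=0$, and $M_R(X)$ is trivial by Lemma 5.1.

It follows that $R^*(X\times Y)=R^*(X)\otimes_RR^*(Y)$. The restriction $R^*(X\times Y)\to R^*(Y_{k(X)})$ is surjective, by (C1) and the same fact for Chow groups. Hence $R^*(Y)\to R^*(Y_{k(X)})$ is surjective, and Lemma 5.1 applies to $Y$. ∎

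## 6. Constructing the isomorphisms

We first construct an isomorphism over $Y$ and then specialize it to $k$. The variety $Y$ need not have a rational point, but its $R$-motive has a substitute for one.

**Lemma 6.1.** *Let $f:Y\to\operatorname{Spec}k$ be smooth, and let $(U,\pi)$ be a quadratic space of dimension $2r$. Suppose that $U_Y$ has a totally isotropic subbundle $W$ of rank $r$. Then, for every form $(V,q)$,*
$$f^*S(q\perp\pi)\simeq f^*S(q)(r)$$
*as $\mathrm{MGL}[1/c]$-modules over $Y$.*

*Proof.* Put $A=A_{q\perp\pi}\times Y\subset B=(V\oplus U)\times Y$. Project $B$ to $U_Y/W\cong W^\vee$. Let $A_0,B_0$ be the preimages of the zero section in $A,B$, and let $A^\circ,B^\circ$ be their complements.

Locally on $Y$, the bundle $W$ has a totally isotropic complement. The equation of $A$ is then
$$q(v)+\sum_{i=1}^rw_i\xi_i=1,$$
and the projection is $(v,w,\xi)\mapsto\xi$. Thus $A^\circ$ and $B^\circ$ are Zariski locally trivial affine space bundles over $W^\vee\setminus0$. So $A^\circ\to B^\circ$ is a motivic equivalence over $Y$.

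Scheme-theoretically, $A_0=A_q\times W$ and $B_0=V\times W$. They are smooth over $Y$, of codimension $r$ in $A$ and $B$. Both normal bundles are pulled back from $W^\vee$. By homotopy purity and the Thom isomorphism,
$$\operatorname{cofib}\big(M_Y(A)\to M_Y(B)\big)\simeq\operatorname{cofib}\big(M_Y(A_0)\to M_Y(B_0)\big)(r),$$
where $M_Y$ denotes the motive over $Y$. Homotopy invariance identifies the two sides with the objects in the statement. ∎

**Lemma 6.2.** *Let $f:Y\to\operatorname{Spec}k$ be smooth, projective and connected, with $M_R(Y)$ trivial. If $C,D\in\mathcal C$ and $f^*C\simeq f^*D$, then $w_RC\cong w_RD$. If $\mathbb E$ represents $R$, then also $\mathbb E\otimes C\simeq\mathbb E\otimes D$ as $\mathbb E$-modules.*

*Proof.* On trivial motives, $R^*(-)$ is a fully faithful contravariant tensor functor to graded $R$-modules. The algebra homomorphism $\varepsilon:R^*(Y)\to R$ therefore comes from a morphism $z:\mathbb 1\to M_R(Y)$ with
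$$f\circ z=\mathrm{id},\qquad\Delta\circ z=z\otimes z,\tag{6.1}$$
where $\Delta$ is the diagonal of $Y$.

By adjunction and the projection formula, morphisms $f^*C\to f^*D$ correspond to morphisms $\alpha:M(Y)\otimes C\to D$. Identities correspond to $f\otimes\mathrm{id}$. Composition corresponds to
$$\beta*\alpha=\beta\circ(\mathrm{id}\otimes\alpha)\circ(\Delta\otimes\mathrm{id}).$$
Put $\alpha_z=w_R(\alpha)\circ(z\otimes\mathrm{id})$. By (6.1), $(f\otimes\mathrm{id})_z=\mathrm{id}$ and $(\beta*\alpha)_z=\beta_z\circ\alpha_z$. So inverse isomorphisms over $Y$ give inverse isomorphisms between $w_RC$ and $w_RD$.

If $\mathbb E$ represents $R$, then $\mathrm{Mot}_R(k)$ is a full tensor subcategory of the homotopy category of $\mathbb E$-modules. The same argument applies with $\mathbb E\otimes-$ in place of $w_R$. ∎

### End of the proof of Theorem A

**(1)⇒(2) and (1)⇒(4).** Let $\mathbb H$ be the hyperbolic plane. Lemma 6.1 with $Y=\operatorname{Spec}k$ gives $S(q\perp\mathbb H)\simeq S(q)(1)$. This settles the case $h=\infty$.

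Let $h<\infty$, and let $\pi$ be an $(h+2)$-fold Pfister form. Apply Lemma 6.1 to the variety $Y$ of Proposition 5.2 and its tautological bundle. Lemma 6.2 then gives
$$S_R(q\perp\pm\pi)\cong S_R(q)(2^{h+1})$$
for every $q$, and likewise for $S_{\mathbb E}$.

The ideal $I^{h+2}$ is additively generated by such forms $\pi$. So (1) gives an isometry
$$q\perp s\mathbb H\cong p\perp\pm\pi_1\perp\dots\perp\pm\pi_u\perp t\mathbb H.$$
This proves (2) and (4), with $j=(\dim q-\dim p)/2$.

**(2)⇒(3) and (4)⇒(3).** We use a form of Schanuel's lemma. Suppose we have two triangles $P_1\to P_0\to S$ and $P_1'\to P_0'\to S$ with
$$\operatorname{Hom}(P_0,P_1'[1])=0=\operatorname{Hom}(P_0',P_1[1]).$$
The fibre $G$ of $P_0\oplus P_0'\to S$ fits into triangles $P_1\to G\to P_0'$ and $P_1'\to G\to P_0$. Both split, so
$$P_1\oplus P_0'\cong P_1'\oplus P_0.\tag{6.2}$$
Apply this to the images of (2.1) for $q$ and of its $j$-th twist for $p$, either in $K^b(\mathrm{Mot}_R(k))$ or in $\mathbb E$-modules. The required vanishing holds in both categories. Then (6.2) is an isomorphism of pure $R$-motives, and setting $\mathbf T=1$ gives (3). ∎

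## 7. Proof of Theorem B

**Invertibility.** For perfect $k$, the reduced motive of $A_q$ is invertible in $\mathrm{DM}(k;\mathbb Z[1/c])$ by [B]. Its weight complex $S_{\mathbb Z[1/c]}(q)$ is then invertible by [A]. This extends to all $k$, because passage to the perfect closure is fully faithful on Chow motives with $c$ inverted.

So the cone of the evaluation map $S_{\mathbb L}(q)\otimes S_{\mathbb L}(q)^\vee\to\mathbb 1$ becomes contractible in Chow motives. Lift a contracting homotopy to a map $s$, using (C1). The null-homotopic chain map $ds+sd$ is unipotent in each degree, hence an isomorphism. The cone is therefore contractible.

Thus $S_{\mathbb L}(q)$ is invertible, and so is $S_R(q)$. By Theorem A, $\sigma$ is well defined and injective.

From now on $R=\mathbb F_2[v_n^{\pm1}]$ and $\kappa=\mathbb F_2(v_n)$.

**Part (a).** Let $\pi$ be an anisotropic $(n+1)$-fold Pfister form, and put
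$$N_q=\sigma(q+\pi)\otimes\sigma(q)^{-1}.$$
We show that $N_q$ is pure and independent of $q$. Its endomorphism ring is $R^0=\mathbb F_2$, and it becomes $\mathbb 1$ over $\bar k$. Since $\pi\notin I^{n+2}$ by the Arason–Pfister theorem, Theorem A gives $N_q\not\cong\mathbb 1$.

Over $\bar k$, the motive $\mathcal R_\pi$ becomes $\mathbb 1\oplus\mathbb 1$, because $v_n$ is invertible. By Lemma 4.2, $\rho(\mathcal R_\pi)=1$. Nonzero homogeneous elements of $R$ are units, so $\mathcal R_\pi$ has a Tate summand. Comparison over $\bar k$ shows that this summand is $\mathbb 1$.

Let $Y$ be a component of the variety of maximal totally isotropic subspaces of $\pi$. Its Chow motive modulo $2$ is a sum of twists of $\mathcal R_\pi$ [PSZ], so the same holds for $M_R(Y)$. Applying the left adjoint of $f^*$ and then $w_R$ to Lemma 6.1 gives
$$N_q\otimes M_R(Y)\cong M_R(Y).$$
Since $M_R(Y)$ has a Tate summand, a twist of $N_q$ is a summand of $M_R(Y)$. In particular $N_q$ is pure.

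If an object with local endomorphism ring is a summand of a finite direct sum, it is a summand of one of the terms. So $N_q$ is a summand of some $\mathcal R_\pi(i)$. Comparison over $\bar k$ gives $\mathbb 1(i)\cong\mathbb 1$, so $N_q$ is a summand of $\mathcal R_\pi$.

If $N_q\not\cong N_0$, the same principle makes $\mathbb 1\oplus N_0\oplus N_q$ a summand of $\mathcal R_\pi$. This is impossible over $\bar k$. Hence $N_q\cong N_0=\sigma(\pi)$.

Pfister forms generate the group $I^{n+1}/I^{n+2}$, which has exponent $2$. Induction gives the purity and the product formula in (a). So $\sigma$ restricts to a natural injective homomorphism from $I^{n+1}/I^{n+2}$ to the Picard group of pure motives. In characteristic $0$ it equals $\alpha\mapsto L_\alpha$, by the uniqueness theorem of [LS] recalled in §1.

**Part (b).** The first two cases follow from (a) and injectivity. Let $q-p\in I^m\setminus I^{m+1}$ with $m\le n$, and take $E$ from Lemma 3.1. We follow the construction of Bachmann's functors [B].

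Let $\mathcal A\subset\mathrm{Mot}_R(E)$ consist of finite sums of twists of motives of products of quadrics, including the empty product. It is closed under tensor products and duals. Let $\mathcal J$ be the tensor ideal of morphisms in $\mathcal A$ that factor through sums of twists of products with an anisotropic factor.

All anisotropic forms over $E$ have dimension at most $2^n$. By Lemma 4.2(a), $\deg$ vanishes on the $R$-cohomology of an anisotropic quadric, hence on that of any product containing one. So $\mathcal J$ contains no nonzero morphism between Tate motives. By (Q4), every object of $\mathcal A/\mathcal J$ is a sum of Tate motives. Thus $\mathcal A/\mathcal J$ is the category of finite-dimensional graded vector spaces over the graded field $R$.

An invertible complex over this category has homology of rank one, in a single homological degree. Taking that degree defines a homomorphism $\delta:\operatorname{Pic}K^b(\mathcal A)\to\mathbb Z$, and
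$$(-1)^{\delta(\sigma(q)_E)}=\rho_E[S_R(q)].$$
Here $\mu=2^m$ in (4.2), so the signs for $q$ and $p$ are opposite. Hence $\delta$ is nonzero on $(\sigma(q)\otimes\sigma(p)^{-1})_E$, and this element has infinite order. ∎

## 8. Chow motives and further consequences

**The Bachmann–Vishik theorem.** Suppose that $M(A_q)\cong M(A_p)$ in $\mathrm{DM}(k;\mathbb Z/2)$. Apply (6.2) to the two Gysin triangles. This gives $[M(A_q)]=[M(A_p)]$ in $K_0(\mathrm{Chow}(k;\mathbb F_2))$. By Theorem A, $q$ and $p$ are Witt equivalent.

Over $\bar k$, with $d=\dim q$,
$$[M(A_q)]=1-(-1)^d\,\mathbf T^{\lfloor d/2\rfloor}.\tag{8.1}$$
The graded ranks of Chow groups modulo numerical equivalence recover $d$ from this class. So $q\cong p$.

**Proof of Theorem D.** Use nondegenerate forms in the sense of [EKM]. Then $q'$ and $p'$ are nondegenerate, and all quadrics involved are smooth. Statements (Q2), (Q3) and the first decomposition in (Q4) hold in characteristic $2$ [EKM].

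Suppose that $q\perp-p$ is not hyperbolic. Over some extension, its anisotropic part is similar to a quadratic Pfister form [EKM, §25]. Starting from that extension, the proof of Lemma 3.1 applies unchanged and gives a field $E$ satisfying (3.1).

Define $\rho$ using $R=\kappa=\mathbb F_2$. It is finite because Chow groups modulo numerical equivalence are finitely generated. By (Q3) and (Q4), $\rho(X_\psi)=\dim\psi-\dim\psi_{\rm an}$. So (4.2) holds with $\mu=2^m$, and $\rho_E$ separates the two classes. This proves the first assertion. The second follows from (8.1). ∎

**A sharp dimension bound.** Let $h<\infty$ and $\dim p=\dim q<2^{h+1}$. Nonzero anisotropic forms in $I^{h+2}$ have dimension at least $2^{h+2}$ (Arason–Pfister). So the conditions of Theorem A are equivalent to $p\cong q$. The bound is sharp whenever $k$ has an anisotropic $(h+2)$-fold Pfister form: write that form as $q\perp-p$ with $\dim q=\dim p=2^{h+1}$.

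**The Grothendieck ring of varieties.** In characteristic $0$, one has $[A_q]=[A_p]$ in $K_0(\mathrm{Var}_k)/([\mathbb A^1]-1)$ if and only if $q$ and $p$ are Witt equivalent. One direction follows from Theorem A and the Gillet–Soulé homomorphism $[X]\mapsto[M(X)]$, defined on smooth projective $X$ [GS]. The other follows from
$$[A_{q\perp\mathbb H}]=[\mathbb A^1][A_q]+([\mathbb A^1]-1)[\mathbb A^{\dim q}].$$
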